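\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{theoremone}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Maximal third Chern class on the quadric]{Rank Two Semistable Objects with Maximal Third Chern Class on the Quadric Threefold: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tikhomirov and Vassiliev bounded the third Chern class of rank two tilt-semistable objects, including semistable sheaves, on the smooth quadric threefold, and described the objects attaining the bounds. We give a short proof of their theorem, with the description of the extremal objects and the sharpness of the bounds. Both parities of $c_1$ are deduced from one estimate for objects of arbitrary positive rank whose first Chern class is the hyperplane class. This estimate is proved by induction on the rank. Bridgeland stability conditions are not used.
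\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1980 R.~Hartshorne \cite{H} showed that the class $c_3$ of a stable reflexive sheaf of rank two on $\PP^3$ is bounded by a quadratic polynomial in $c_2$. In 1985 C.~Okonek and H.~Spindler \cite{OS} extended such bounds to torsion-free sheaves. In 2018 B.~Schmidt \cite{S2} obtained them by wall-crossing in tilt stability and classified the extremal objects, and he later treated all ranks up to four \cite{S3}. His method was carried over to the smooth quadric $X=X_2\subset\PP^4$ by A.~S.~Tikhomirov and D.~A.~Vassiliev \cite{TV} in 2024, and to the Fano threefold of index two and degree five by Vassiliev \cite{V} in 2026.

This paper gives a simpler proof of the main theorem of \cite{TV}. For sheaves it reads as follows.

\begin{theoremone}[{\cite[Theorem 1]{TV}}]
The Chern classes of a Gieseker-semistable sheaf of rank two on $X$ with $c_1\in\{-1,0\}$ satisfy $c_2\ge0$ and
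\[
c_3\le
\begin{cases}
\frac12c_2^2 & \text{for even } c_2,\\
\frac12(c_2^2-1) & \text{for odd } c_2 \text{ and } c_1=-1,\\
\frac12(c_2^2+1) & \text{for odd } c_2 \text{ and } c_1=0.
\end{cases}
\]
The bound is attained for every pair $(c_1,c_2)$ other than $(-1,0)$, where there are no such sheaves, and $(0,1)$, where the maximum of $c_3$ is $-1$.
\end{theoremone}

We prove it in the stronger form \cite[Theorem 3.1]{TV}, which covers all tilt-semistable objects and describes the cases of equality; see Theorem \ref{main}. The further results of \cite{TV}, on moduli spaces and on other Fano threefolds, are not considered here.

The proof in \cite{TV} is an induction on the discriminant, prepared by eleven lemmas. Eight Chern characters are examined one at a time, and then the destabilizing subobjects are sorted by rank. That proof quotes the generalized Bogomolov--Gieseker inequality, Schmidt's description \cite{S1} of a tilt of a Bridgeland heart, a comparison between tilt and Bridgeland stability, and estimates of Macr\`i and Schmidt \cite{MS} for the radii of walls and for objects of rank one.

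Our argument is to twist by $\OO_X(1)$ and let the rank vary. If $c_1(E)=-H$, then $F=E(1)$ has $c_1(F)=H$. For such objects the bound on $\ch_3$ does not depend on the rank (Lemma \ref{key}). Indeed, if $\ch_3(F)$ reaches the bound, then $\chi(F)>0$. So any wall to the left of the line $\beta=0$ is wide, and on it $F$ has one factor with $c_1=0$ and one of smaller rank with $c_1=H$. Induction on the rank then excludes the wall. If $c_1(E)=0$, then, apart from a few cases settled by Riemann--Roch, $E(1)$ breaks into two objects with $c_1=H$, and we add their bounds (Lemma \ref{even}). Besides classical facts on quadrics, we use only the general properties of tilt stability and Kapranov's exceptional collection.

Several ingredients are borrowed. Forcing a wall by an inequality for $\ch_3$, and excluding walls along a line where the twisted $\ch_1$ is minimal, are devices of \cite{MS,S2,TV}. Using the two ends of a wall to control its factors is also known; see for instance \cite{FT}. Lemma \ref{BG} is the generalized Bogomolov--Gieseker inequality, proved for $X$ in \cite{S1}. To be independent of Bridgeland stability we include its proof, following the reduction of Bayer, Macr\`i and Stellari \cite{BMS} and the Euler characteristic argument of C.~Li \cite{L}.

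The paper is arranged as follows. Section 2 collects the facts on the quadric and on tilt stability. Section 3 contains the bounds and the classification of the extremal objects. In Section 4 we construct sheaves attaining the bounds.

\subsection*{Notation.}
\begin{center}
\begin{tabular}{rl}
$X$, $\OO$ & smooth complex quadric in $\PP^4$ and its structure sheaf\\
$H$ & hyperplane class, $H^3=2$\\
$Q$, $l$ & a hyperplane section of $X$, possibly singular, and a line\\
$\Sp$ & spinor bundle, $\det\Sp=\OO(1)$\\
$c_1,c_2,c_3$ & Chern classes, as multiples of $H$, $[l]$, $[\mathrm{pt}]$\\
$(r,c,d,e)$ & Chern character $r+cH+dH^2+e[\mathrm{pt}]$; here $r,c,2d\in\Z$\\
$\Delta$ & discriminant $c^2-2rd$
\end{tabular}
\end{center}

\section{Preliminaries}

Throughout, $F\in\mathrm D^b(X)$ has Chern character $(r,c,d,e)$, and primes on these letters refer to objects $F'$, $F''$.

The bundle $\Sp$ is $\mu$-stable, $\Sp^\vee\cong\Sp(-1)$, $\ch(\Sp)=(2,1,0,-\frac16)$, and $\Sp|_l\cong\OO_l\oplus\OO_l(1)$ for every line $l$. All twists of $\OO$ and $\Sp$ have $H^1=H^2=0$, and there is an exact triple
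\begin{equation}\label{spin}
0\to\Sp(-1)\to\OO^{\oplus4}\to\Sp\to0;
\end{equation}
see \cite{O}. By Kapranov's theorem \cite{K}, the collections
\begin{equation}\label{coll}
(\Sp(-1),\OO,\OO(1),\OO(2)),\quad(\OO,\Sp,\OO(1),\OO(2)),\quad(\OO(-1),\OO,\Sp,\OO(1))
\end{equation}
are full and exceptional. (They are related by twists and by the mutation \eqref{spin}.) We have $\omega_X=\OO(-3)$, and the Riemann--Roch formula gives
\begin{equation}\label{RR}
\begin{aligned}
\chi(F)&=e+3d+\tfrac{13}6c+r, & \chi(F(-1))&=e+d+\tfrac16c,\\
\chi(\Sp,F)&=2e+4d+\tfrac43c, & \chi(F(-2))&=e-d+\tfrac16c.
\end{aligned}
\end{equation}

For $\beta\in\mathbb R$ the heart $\Coh^\beta(X)$ consists of the complexes with cohomology in degrees $-1$ and $0$ such that the Harder--Narasimhan slopes $\mu=c/r$ of $\mathcal H^{-1}$ are $\le\beta$ and those of $\mathcal H^0$ are $>\beta$. Division by zero gives $+\infty$. For $\alpha>0$ put
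\[
\nu_{\alpha,\beta}(F)=\frac{d-\beta c+\frac12(\beta^2-\alpha^2)r}{c-\beta r}.
\]
On $\Coh^\beta(X)$ the denominator is nonnegative, and it is positive if $r>0$. An object $F\in\Coh^\beta(X)$ is \emph{$\nu_{\alpha,\beta}$-semistable} if $\nu_{\alpha,\beta}(A)\le\nu_{\alpha,\beta}(B)$ for all exact triples $0\to A\to F\to B\to0$ of nonzero objects of this heart. A triple giving equality is said to \emph{destabilize} $F$. We call $F$ \emph{tilt-semistable} if it is semistable for some $(\alpha,\beta)$. Twisting by $\OO(1)$ preserves these notions and replaces $\beta$ by $\beta+1$.

For $a<b$ let $\Gamma(a,b)$ be the semicircle $\alpha^2=(\beta-a)(b-\beta)$, $\alpha>0$. At its points
\begin{equation}\label{slope}
\nu_{\alpha,\beta}(F)=\frac{a+b}2-\beta+\frac{w_{a,b}(F)}{2(c-\beta r)},\qquad w_{a,b}(F):=2d-(a+b)c+abr.
\end{equation}
We call $\Gamma(a,b)$ an \emph{arc of $F$} if $w_{a,b}(F)=0$ and $c-\beta r>0$ for $a<\beta<b$. On an arc of $F$ we thus have
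\begin{equation}\label{arc}
2d=(a+b)c-abr,\quad \Delta(F)=(c-ar)(c-br),\quad c-ar\ge0,\quad c-br\ge0.
\end{equation}
If $\Delta(F)\ge0$, the arcs of $F$ are nested and fill the region $c-\beta r>0$. There is one of each radius, and they shrink to a point of the $\beta$-axis as the radius tends to $0$. We say that $F$ is \emph{semistable on $\Gamma(a,b)$} if this is an arc of $F$ and $F$ is semistable at all its points.

We use the following general properties of tilt stability.

\begin{proposition}\label{tilt}
(i) If $F$ is $\nu_{\alpha,\beta}$-semistable of finite slope, then $\Delta(F)\ge0$ and $F$ is semistable on its arc through $(\alpha,\beta)$.

(ii) The radii of the arcs on which such an $F$ is semistable form a closed subset of $(0,\infty)$. The arcs corresponding to its boundary points are called the \emph{walls} of $F$. On a wall, $F$ is an extension, in one order or the other, of two \emph{factors} $F'$, $F''$ which are semistable on the same arc. The vectors $(r',c',d')$ and $(r'',c'',d'')$ are not proportional, and $\Delta(F')+\Delta(F'')<\Delta(F)$.

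(iii) The object $\OO(m)$ is semistable whenever $\beta<m$, and $\OO(m)[1]$ is semistable whenever $\beta>m$.

(iv) A Gieseker-semistable sheaf $E$ of positive rank is $\nu_{\alpha,\beta}$-semistable for $\beta<\mu(E)$ and $\alpha\gg0$.
\end{proposition}

For (i) see \cite[Cor.~7.3.2]{BMT} and \cite[Thm.~3.5, Lemma 4.3]{BMS}. Statement (ii) is the wall-and-chamber structure, \cite[Prop.~B.5 and Appendix A]{BMS}. For (iii) see \cite[Prop.~7.4.1]{BMT}, and for (iv) see \cite[Prop.~14.2]{B} and \cite[Thm.~5.2]{JM}.

By (ii), semistability propagates along any interval of radii that contains no wall. Moreover, either $F$ is semistable on arbitrarily small arcs, or there is a smallest arc on which it is semistable. That arc is a wall, which we call the \emph{last wall} of $F$. Finally,
\begin{equation}\label{nowall}
\text{if $k\in\Z$ and $c-kr=1$, then no wall of $F$ has $a<k<b$,}
\end{equation}
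since $c'-kr'$ and $c''-kr''$ would be positive integers with sum $1$.

\begin{lemma}\label{van}
Let $F$ be semistable on $\Gamma(a,b)$. Suppose that either $G=\OO(m)$ and $b<m<a+3$, or $G=\Sp$ and $-1\le a<b=0$. Then $\chi(G,F)\le0$, and equality implies $\Ext^i(G,F)=0$ for all $i$.
\end{lemma}

\begin{proof}
The groups $\Ext^i(G,F)$ vanish unless $-1\le i\le3$. By Serre duality it therefore suffices to show that $\Hom(G,F)=\Hom(F,G(-3)[1])=0$.

We have $w_{a,b}(\OO(n))=(n-a)(n-b)$. By \eqref{slope}, the slopes of the semistable objects $\OO(m)$, $F$, $\OO(m-3)[1]$ on $\Gamma(a,b)$ are strictly decreasing. This settles the first case.

The arcs of $\Sp$ all cross the line $\beta=0$, by \eqref{arc}. By \eqref{nowall} and Proposition \ref{tilt}(iv), $\Sp$ is therefore semistable whenever $\beta<\frac12$. Since $w_{a,0}(\Sp)=-a>0$, we get $\Hom(\Sp,F)=0$. Next, \eqref{spin} gives an exact sequence
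\[
\Hom(F,\Sp(-2))\to\Hom(F,\Sp(-3)[1])\to\Hom(F,\OO(-2)[1])^{\oplus4}.
\]
The left term vanishes because $F$ and $\Sp(-2)[1]$ lie in the same heart. The right term vanishes by the first case with $m=1$.
\end{proof}

\begin{lemma}[\cite{S1}]\label{BG}
If $F$ is semistable on $\Gamma(a,b)$, then $3e\le2(a+b)d-abc$.
\end{lemma}

\begin{proof}
We must show that $g_{a,b}(F):=3e-2(a+b)d+abc\le0$. At a point $(\alpha,\beta)$ of an arc of $F$, the relations $\alpha^2+\beta^2=(a+b)\beta-ab$ and $w_{a,b}(F)=0$ give
\[
(c-\beta r)\bigl(g_{a,b}(F)-3e\bigr)=2d(\beta c-2d)-(\alpha^2+\beta^2)\Delta(F).
\]
Comparing two arcs over the same $\beta$, we see that $g_{a,b}(F)$ does not decrease when the arc shrinks.

We use induction on $\Delta(F)$. If $F$ has a last wall, then $g_{a,b}(F)=g_{a,b}(F')+g_{a,b}(F'')\le0$ on it, and we are done. Otherwise $F$ is semistable on arcs shrinking to a point $t$. Write $\exp(-tH)\ch(F)=(r,\bar c,\bar d,\bar e)$. In the limit we obtain $\bar c\ge0$, $2\bar d=w_{t,t}(F)=0$ and $3\bar e=g_{t,t}(F)$. Choose an integer $m=t+\frac32+\delta$ with $\frac12\le|\delta|<\frac32$ and $\delta r\le0$. Then $t<m<t+3$, so Lemma \ref{van} applies on a small arc. By Riemann--Roch,
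\[
0\ge3\chi(F(-m))=3\bar e+(3\delta^2-\tfrac14)\bar c+(\tfrac14-\delta^2)\delta r\ge3\bar e=g_{t,t}(F).\qedhere
\]
\end{proof}

\section{Tilt-semistable objects of rank two with maximal third Chern class}

The cases below are numbered as in \cite{TV}. We write $\II_{l,Q}$ for the ideal sheaf of a line $l$ in a hyperplane section $Q$.

\begin{theorem}[{\cite[Theorem 3.1]{TV}}]\label{main}
Suppose that $E$ is tilt-semistable and $\ch(E)=(2,c,d,e)$ with $c\in\{-1,0\}$. Then $d\le0$ and $e\le e_{\max}$, where $e_{\max}$ is given in the tables. If $e=e_{\max}$, then $E$ is the object in the last column, or is included in one of the exact triples listed there.

(1) For $c=-1$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 & d & e_{\max} & \\ \hline
(1.1) & 0 & \frac16 & \Sp(-1)\\
(1.2) & -\frac12 & \frac53 & 0\to\OO(-1)^{\oplus3}\to E\to\OO(-2)[1]\to0\\
(1.3) & d\le-1,\ d\in\Z & d^2-2d+\frac16 & 0\to\OO(-1)^{\oplus2}\to E\to\II_{l,Q}(d)\to0\\
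(1.4) & d\le-\frac32,\ d\notin\Z & d^2-2d+\frac5{12} & 0\to\OO(-1)^{\oplus2}\to E\to\OO_Q(d-\frac12)\to0
\end{array}
\]

(2) For $c=0$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 & d & e_{\max} & \\ \hline
(2.1) & 0 & 0 & \OO^{\oplus2}\\
(2.2) & -\frac12 & -\frac12 & \text{(no assertion)}\\
(2.3) & -1 & 1 & 0\to\OO(-1)^{\oplus6}\to E\to\Sp(-2)^{\oplus2}[1]\to0\\
(2.4) & d\le-\frac32,\ d\notin\Z & d^2+\frac14 & 0\to\Sp(-1)\to E\to\OO_Q(d+\frac12)\to0\\
(2.5) & -2 & 4 & 0\to\Sp(-1)\to E\to\II_{l,Q}(-1)\to0\\
 & & & 0\to\II_{l,Q}(-1)\to E\to\Sp(-1)\to0\\
 & & & 0\to\OO(-1)^{\oplus4}\to E\to\OO(-2)^{\oplus2}[1]\to0\\
(2.6) & d\le-3,\ d\in\Z & d^2 & 0\to\Sp(-1)\to E\to\II_{l,Q}(d+1)\to0
\end{array}
\]
The triple destabilizes $E$; for (2.3) this is meant as in Remark \ref{degenerate}.

(3) The inequalities of Theorem 1 hold.
\end{theorem}

\begin{remark}\label{degenerate}
The triple (2.3) is exact in $\Coh^\beta(X)$ for $\beta$ slightly less than $-1$. The semicircle on which its terms have equal slopes degenerates to the point $\alpha=0$, $\beta=-1$. So in this case, both here and in \cite{TV}, destabilization can only refer to this wall of radius zero.
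\end{remark}

The proof is preceded by four lemmas. The first supplies the resolutions needed for small $|d|$.

\begin{lemma}\label{res}
(i) If $F$ is semistable on $\Gamma(-1,0)$, then $e\le\frac c3$. Equality gives an exact triple
\[
0\to\OO^{\oplus(r+c)}\to F\to\OO(-1)^{\oplus c}[1]\to0.
\]

(ii) If $d=0$ and $F$ is semistable on an arc with $-1<a<0<b<1$, then $e\le-\frac c6$. Equality implies $r\le2c$ and gives exact triples
\[
0\to\Sp^{\oplus c}\to F\to\OO^{\oplus(2c-r)}[1]\to0,\qquad
0\to\OO^{\oplus(r+2c)}\to F\to\Sp(-1)^{\oplus c}[1]\to0.
\]

(iii) If $F$ is tilt-semistable with $r>0$ and $c=d=0$, then $e\le0$. Equality implies $F\cong\OO^{\oplus r}$.
\end{lemma}

\begin{proof}
In (i) we have $2d=-c$, so $\chi(\Sp,F)=2\chi(\OO(1),F)=2(e-\frac c3)$ by \eqref{RR}. In (ii) we have $\chi(\OO(1),F)=\chi(\OO(2),F)=e+\frac c6$. Lemma \ref{van} gives both inequalities. In the case of equality it also shows, by \eqref{coll}, that $F$ lies in the triangulated subcategory generated by a pair $(A,B)$. In (i) this pair is $(\OO(-1),\OO)$. In (ii) we can take either $(\OO,\Sp)$ or $(\Sp(-1),\OO)$.

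Hence there is a triangle $F_B\to F\to F_A$ whose ends are direct sums of shifts of $B$ and of $A$. The objects $F$, $B$, $A[1]$ lie in one heart $\Coh^\beta(X)$: take $\beta=0$ for the pair $(\OO,\Sp)$, and $\beta<0$ close to $0$ otherwise. In the long exact cohomology sequence for this heart all connecting maps vanish, since $\Hom(A[1],B)=0$. Thus $F_B=B^{\oplus p}$ and $F_A=A^{\oplus q}[1]$. The numbers $p,q\ge0$ are determined by $r$ and $c$.

In (iii) the object $F$ has no walls because $\Delta(F)=0$. So it is semistable on $\Gamma(-1,0)$, and (i) applies.
\end{proof}

For $d\in\frac12\Z$ put
\[
\varphi(d)=\begin{cases}d^2-\frac16, & d\in\Z,\\ d^2+\frac1{12}, & d\notin\Z,\end{cases}
\qquad\qquad
T_d=\begin{cases}\II_{l,Q}(d+1), & d\in\Z,\\ \OO_Q(d+\frac12), & d\notin\Z.\end{cases}
\]
Here $T_d$ stands for any sheaf of the indicated form; its Chern character is $(0,1,d,\varphi(d))$. We have
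\begin{equation}\label{H1}
H^1(T_d)=0\ \text{ for all } d,\qquad \Ext^1(\Sp,T_d)=0\ \text{ for } d<0,\ d\ne-1.
\end{equation}
Indeed, all twists of $\OO_Q$ and $\Sp|_Q$ have $H^1=0$, which covers $d\notin\Z$. For $d\in\Z$ use the triple $0\to\II_{l,Q}\to\OO_Q\to\OO_l\to0$. The maps $H^0(\OO_Q(m))\to H^0(\OO_l(m))$ are surjective, and $H^0(\Sp(d)|_l)=0$ for $d\le-2$.

\begin{lemma}\label{zero}
Let $\ch(F)=(0,1,d,e)$, and let $F$ be semistable on an arc with $a<k<b$ for some $k\in\Z$. Then $e\le\varphi(d)$, and equality implies $F\cong T_d$.
\end{lemma}

\begin{proof}
By \eqref{nowall}, $F$ is semistable on all larger arcs. These are concentric, so $F\in\Coh^\beta(X)$ for all $\beta$, and $F$ is a sheaf. It is pure, because a subsheaf of dimension $\le1$ has slope $+\infty$. Since $c=1$, it is a torsion-free sheaf of rank one on a hyperplane section $Q$, which is a normal surface. So $F$ has finite colength in its reflexive hull $L$ on $Q$, and $e\le\ch_3(L)$, with equality only for $F=L$.

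If $Q$ is a cone, its class group is generated by a line $l$ with $2l\sim H$, so $L\cong T_d$. If $Q$ is smooth, then $L=\OO_Q(i,j)$ with $i+j=2d+1$, and $\ch_3(L)=d^2+\frac1{12}-\frac14(i-j)^2$. This is at most $\varphi(d)$, with equality exactly when $|i-j|\le1$, that is, when $L\cong T_d$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $F$ be tilt-semistable with $\ch(F)=(r,1,d,e)$, $r\ge1$, $d\le0$. Then $e\le\varphi(d)$. In the case of equality:

(i) if $d=0$, then $r\le2$, and $F\cong\Sp$ for $r=2$;

(ii) if $d=-\frac12$, then $F$ is destabilized by $0\to\OO^{\oplus(r+1)}\to F\to\OO(-1)[1]\to0$;

(iii) if $d\le-1$, then $F$ is destabilized by $0\to\OO^{\oplus r}\to F\to T_d\to0$.
\end{lemma}

\begin{proof}
The arcs of $F$ satisfy $a+b=2d+rab$ and $(1-ra)(1-rb)=1-2rd$. If $d=0$, they all have $a<0<b$ and shrink to $0$. By \eqref{nowall}, $F$ is then semistable on all of them, and Lemma \ref{res}(ii) applies.

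Now let $d<0$ and assume $e\ge\varphi(d)$. We use induction on $r$, with Lemma \ref{zero} serving for factors of rank zero. One of the arcs of $F$ is $\Gamma(2d,0)$. The smaller ones have $b<0$, and the larger ones have $a<0<b$.

\emph{Step 1: $F$ is not semistable on any arc with $b<0$.} Suppose that it is semistable on such an arc. By \eqref{RR},
\[
\chi(F)\ge(d+\tfrac32)^2+r-\tfrac14>0,
\]
so Lemma \ref{van} with $m=0$ forces $a\le-3$. Hence $2d<a+b<-3$. Lemma \ref{BG} now gives
\[
\tfrac83d^2\le3d^2-\tfrac12\le3e<2(a+b)d,
\]
that is, $2|d|<\frac32|a+b|$. Therefore $rab=2|d|-|a+b|<\frac12|a+b|<|a|$. We conclude that every such arc satisfies
\begin{equation}\label{wide}
a\le-3,\qquad -1<rb<0,\qquad b-a>2.
\end{equation}
In particular $F$ has a last wall. We take it as $\Gamma(a,b)$, with factors $F'$, $F''$.

By \eqref{arc} for the factors and \eqref{wide},
\[
(b-a)r'=(c'-ar')-(c'-br')\ge-(1-br)>-2,
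\]
so $r'\ge0$. Likewise $r''\ge0$. Then $c'\ge br'\ge br>-1$, so $c'\ge0$, and likewise $c''\ge0$. We label the factors so that $c'=0$ and $c''=1$. Since $F'$ has finite slope, $r'\ge1$, and thus $0\le r''<r$. Again by \eqref{arc},
\[
2d'=-r'ab<0,\qquad 2d''=a+b-r''ab\le a+b<0.
\]
Lemma \ref{BG} gives $3e'\le2(a+b)d'\le4d'd''$, and induction gives $e''\le d''^{\,2}+\frac1{12}$. As $d=d'+d''$ and $d'\le-\frac12$, we get
\[
e\le d''^{\,2}+\tfrac43d'd''+\tfrac1{12}<d^2-d'^{\,2}+\tfrac1{12}\le d^2-\tfrac16\le\varphi(d),
\]
a contradiction.

\emph{Step 2: the last wall.} By Step 1 and \eqref{nowall}, $F$ has a last wall, and it is $\Gamma(2d,0)$. If $d=-\frac12$, Lemma \ref{res}(i) finishes the proof.

Let $d\le-1$. Since $b=0$, \eqref{arc} gives $c',c''\ge0$, say $c'=0$ and $c''=1$. Then $d'=0$, $d''=d$ and $r'\ge1$. From $1-2dr''\ge0$ we get $0\le r''<r$. So $e'\le0$ by Lemma \ref{res}(iii), and $e''\le\varphi(d)$ by induction. Both must be equalities. Hence $e=\varphi(d)$, $F'\cong\OO^{\oplus r'}$, and there is an exact triple $0\to\OO^{\oplus r''}\to F''\to T_d\to0$.

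By \eqref{H1} we have $\Ext^1(F',F'')=0$. So if $F'$ is the quotient, the extension splits, and in either case $F''$ is a quotient of $F$ with kernel $F'$. The kernel of $F\to F''\to T_d$ is an extension of trivial bundles, hence is $\OO^{\oplus r}$. By \eqref{slope}, $\OO$ and $T_d$ have equal slopes on $\Gamma(2d,0)$.
\end{proof}

\begin{lemma}\label{even}
Let $F$ be tilt-semistable with $\ch(F)=(2,2,d,e)$. If $d=\frac12$, then $e\le-\frac56$. If $d\le0$, then $e\le\varphi(d)-\frac16$, and in the case of equality:

(i) if $d=0$, there is an exact triple $0\to\OO^{\oplus6}\to F\to\Sp(-1)^{\oplus2}[1]\to0$;

(ii) if $d<0$, then $F$ is destabilized by $0\to\Sp\to F\to T_d\to0$, or else $d=-1$ and $F$ is destabilized by one of
\[
0\to T_{-1}\to F\to\Sp\to0,\qquad0\to\OO^{\oplus4}\to F\to\OO(-1)^{\oplus2}[1]\to0.
\]
\end{lemma}

\begin{proof}
The arcs of $F$ satisfy $a+b=d+ab$, that is, $(1-a)(1-b)=1-d$, with $b<1$. Consider first a wall with $a<0<b$. Its factors have $c',c''>0$, so $c'=c''=1$ and
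\[
2d'=a+b-r'ab,\qquad2d''=a+b-r''ab.
\]
They are not proportional, so $r'\ne r''$, and we label them so that $r'>r''$. From $ab<0$ and $\Delta(F')=1-2r'd'\ge0$ we obtain
\begin{equation}\label{factors}
r'\ge2,\qquad r''\le0,\qquad d''<d'\le0.
\end{equation}
In particular, such a wall can exist only if $d<0$.

Let $d\in\{0,\frac12\}$. Every arc with $a<0$ then has $b>0$, so it is not a wall. For $d=\frac12$ it follows that $F$ is semistable on an arc with $a>-2$, and Lemma \ref{van} gives $e+\frac56=\chi(\OO(1),F)\le0$. For $d=0$ all arcs have $a<0<b$ and shrink to $0$, and Lemma \ref{res}(ii) applies.

Now let $d<0$, so that all arcs have $a<0$, and assume $e\ge\varphi(d)-\frac16$. On an arc where $F$ is semistable, Lemma \ref{BG} gives
\begin{equation}\label{chain}
2d^2\le3\varphi(d)-\tfrac12\le3e\le2d^2-2(1-d)ab.
\end{equation}
The first inequality is strict unless $d\in\{-\frac12,-1\}$. By \eqref{chain} we have $b\ge0$. Hence $F$ has a last wall $\Gamma(a,b)$, with $b\ge0$.

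Suppose $b=0$. Then $a=d$ and \eqref{chain} consists of equalities. The value $d=-\frac12$ would give $\chi(\Sp,F)=1$, contrary to Lemma \ref{van}. So $d=-1$, and Lemma \ref{res}(i) gives the last triple in (ii).

Suppose $b>0$, so that \eqref{factors} holds. Lemma \ref{key} gives $e'\le\varphi(d')$. We also have $e''\le\varphi(d'')$. For $r''=0$ this is Lemma \ref{zero}. Otherwise $\Delta(F'')\ge0$ forces $(r'',d'')=(-1,-\frac12)$, and Lemma \ref{BG} gives $3e''\le-a-b-ab=1=3\varphi(-\frac12)$. Thus
\[
d^2-\tfrac13\le\varphi(d)-\tfrac16\le e\le\varphi(d')+\varphi(d'')\le d^2-2d'd''+\tfrac16.
\]
If $d'<0$, then $2d'd''\ge1$ by \eqref{factors}, which is impossible. So $d'=0$, $e'=-\frac16$ and $e''=\varphi(d)$. Lemma \ref{key}(i) gives $r'=2$ and $F'\cong\Sp$, and then Lemma \ref{zero} gives $F''\cong T_d$. If $T_d$ is the subobject and $d\ne-1$, the extension splits by \eqref{H1}, and we may reverse it.
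\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $c^2-4d=\Delta(E)\ge0$ and $2d\in\Z$, we have $d\le0$. Put $F=E(1)$.

(1) Here $\ch(F)=(2,1,d,e+2d-\frac13)$, and (1.1)--(1.4) are Lemma \ref{key} with $r=2$, twisted by $\OO(-1)$.

(2) Case (2.1) is Lemma \ref{res}(iii) for $E$. In the other cases we apply Lemma \ref{even} to $F$, where $\ch(F)=(2,2,d+1,e+2d+\frac23)$, and twist by $\OO(-1)$.

(3) A Gieseker-semistable sheaf is tilt-semistable by Proposition \ref{tilt}(iv). For $c_1=-1$ we substitute $c_2=1-2d$ and $c_3=2e+2d-\frac13$ in (1). For $c_1=0$ we substitute $c_2=-2d$ and $c_3=2e$ in (2). This gives the inequalities. It also shows that $c_2\ge1$ if $c_1=-1$, and that $c_3\le-1$ if $(c_1,c_2)=(0,1)$.
\end{proof}

\section{Series of semistable sheaves with maximal third Chern class}

To complete the proof of Theorem 1 we show that the bounds are attained. The extensions used for this are those of \cite[Section 4]{TV}. The example for (2.2) is the analogue of the sheaf in \cite[Theorem 1.1(2.2)]{V}.

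\begin{proposition}
In each case of Theorem \ref{main} there is a Gieseker-semistable sheaf with $e=e_{\max}$.
\end{proposition}

\begin{proof}
Let $n\in\frac12\Z$, $n\le0$, and let $V$ be $\OO^{\oplus2}$ or $\Sp$. Take a smooth $Q$, so that $T_n=\OO_Q(i,j)$ with $i\le0$ and $j\le1$. Then
\[
\Ext^1(T_n,V)=H^0(\mathcal Ext^1(T_n,V))=H^0\bigl(V|_Q\otimes\OO_Q(1-i,1-j)\bigr).
\]
The rank two bundle on the right is globally generated, so a general section $s$ has finitely many zeros. Let $0\to V\to F\to T_n\to0$ be the corresponding extension. Locally $F$ is the cokernel of the map $\OO\to\OO^{\oplus3}$ given by the equation of $Q$ and lifts of the two components of $s$. This map vanishes at finitely many points, so $F$ is reflexive.

The reflexive sheaf $E=F(-1)$ has rank two, $c_1\in\{-1,0\}$ and $H^0(E)=0$, so it is $\mu$-stable. We have $\ch(F)=(2,1,n,\varphi(n))$ or $\ch(F)=(2,2,n,\varphi(n)-\frac16)$. This covers all cases except (2.1) and (2.2).

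For (2.1) take $\OO^{\oplus2}$. For (2.2) take the kernel $E$ of the evaluation map $\OO^{\oplus2}\to\OO_l(1)$, which has $\ch(E)=(2,0,-\frac12,-\frac12)$. A rank one subsheaf of $E$ with $c\ge0$ lies in a direct summand $\OO\subset\OO^{\oplus2}$, hence in $\OO\cap E=\II_l$. It therefore has $c=0$ and $d\le-\frac12<-\frac14$. So $E$ is Gieseker-stable.
\end{proof}

\end{document}
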